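\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Stable Gabor Phase Retrieval in Unweighted Sobolev Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a signal $f$ from the modulus of its Gabor transform $V_\varphi f$. Grohs and Rathmair bounded the stability constant of this problem by the reciprocal of a Cheeger constant $h_p(f)$. Their theorem requires $p<2$ and a centered signal, and it measures the data error by a full derivative together with a polynomially weighted $L^q$ norm.

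We remove the weight, the $L^q$ norm, the centering and the restriction on $p$, and we determine how much smoothness is needed. For $1\le p<\infty$ and $0\le s\le1$, the estimate
$$
\min_{|\lambda|=1}\|g-\lambda f\|_{M^p(\R)}\le C_{p,s}\,(1+h_p(f)^{-1})\,\big\||V_\varphi f|-|V_\varphi g|\big\|_{W^{s,p}(\R^2)}
$$
holds for all $f,g$ if and only if either $s=1$, or $p>1$ and $s>0$. For $p>1$ the positive results extend to multivariate signals, and for $p>1$, $s=1$ the constant is independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\varphi(t)=e^{-\pi|t|^2}$. The Gabor transform of a signal $f$ on $\R^d$ is
$$
V_\varphi f(x,y)=\int_{\R^d}f(t)\varphi(t-x)e^{-2\pi i t\cdot y}\,dt .
$$
In ptychography and in audio processing one has access to $|V_\varphi f|$ only. These data determine $f$ up to a unimodular factor, but the recovery is not uniformly stable \cite{CCD,AG17}. For example, if $V_\varphi f$ consists of two distant bumps, then changing the sign of one bump hardly affects the data \cite{AG21}. One therefore asks which property of $|V_\varphi f|$ governs stability at a given $f$, and in which norm the data have to be accurate.

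\subsection{What Is Known?}
Building on \cite{ADGY}, Grohs and Rathmair answered the first question in terms of the Cheeger constant $h_p(f)$ of the weight $|V_\varphi f|^p$. Let $d=1$, $1\le p<2$ and $q>2p/(2-p)$, suppose that $|V_\varphi f|$ is maximal at the origin, and put $u=|V_\varphi f|-|V_\varphi g|$. Their main result \cite[Theorem 2.9]{GR1} reads
\begin{equation}\label{eq:GR}
\min_{|\lambda|=1}\|g-\lambda f\|_{M^p}\le c\,(1+h_p(f)^{-1})\Big(\|u\|_{W^{1,p}}+\big\|(1+(|x|+|y|)^6)\,u\big\|_{L^q}\Big),
\end{equation}
where $c$ depends on $p$, $q$ and $\|f\|_{M^p}/\|f\|_{M^\infty}$. In \cite{GR2} they removed the dependence of $c$ on $f$ and treated every $d$. The weighted norm and the centering remain there. They come from a bound for the logarithmic derivative of $|V_\varphi f|$, which requires $p<2d/(2d-1)$.

Unweighted estimates on the whole plane are known for special signals. Alaifari, Pineau, Taylor and Wellershoff \cite{APTW} proved $W^{1,2}$ stability on a dense set of signals, and instability on another dense set. Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT} proved $L^2$ stability at finite linear combinations of Hermite functions. Derivative-free estimates involving other notions of connectivity, or other windows and metrics, are given in \cite{GR3,Ra,FG}.

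\subsection{This Paper}
We show that the last term in \eqref{eq:GR} can be deleted, for every $1\le p<\infty$ and every signal. The resulting estimate is invariant under time-frequency shifts and includes the case $p=2$. We then find all $s\in[0,1]$ for which $W^{1,p}$ can be replaced by $W^{s,p}$. If $p>1$, an arbitrarily small fraction of a derivative suffices, while $s=0$ does not. If $p=1$, the full derivative is necessary.

\section{Summary of the Main Results}

\subsection{Statements}
For $1\le p<\infty$ let $M^p(\R^d)$ be the space of tempered distributions with $\|f\|_{M^p}:=\|V_\varphi f\|_{L^p}<\infty$, and put $d_{M^p}(f,g)=\min_{|\lambda|=1}\|g-\lambda f\|_{M^p}$. We use $W^{0,p}=L^p$, the usual space $W^{1,p}$, and for $0<s<1$ and $\Omega\subset\R^{2d}$ the norm
$$
\|u\|_{W^{s,p}(\Omega)}^p=\int_\Omega|u|^p+\int_\Omega\int_\Omega\frac{|u(z)-u(w)|^p}{|z-w|^{2d+sp}}\,dz\,dw .
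$$

\begin{definition}
Let $0\ne f\in M^p(\R^d)$ and $d\mu=|V_\varphi f|^p\,dx\,dy$. The \emph{Cheeger constant} of $f$ is
$$
h_p(f)=\inf_E\frac1{\mu(E)}\int_{\partial E}|V_\varphi f|^p ,
$$
where $E$ ranges over the open sets with smooth boundary and $0<\mu(E)\le\frac12\mu(\R^{2d})$. The \emph{Poincar\'e constant} $C_{poinc}(p,f)$ is the least $C$ such that $\inf_c\|\phi-c\|_{L^p(\mu)}\le C\|\nabla\phi\|_{L^p(\mu)}$ for all bounded real $\phi\in W^{1,1}_{loc}$.
\end{definition}

Cheeger's inequality $C_{poinc}(p,f)\le p/h_p(f)$ is recalled in Section~\ref{sec:first}. Throughout, $f\ne0$, and estimates with an infinite constant are vacuous. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $0\le s\le1$. There is a constant $C$, depending only on $p$ and $s$, such that
\begin{equation}\label{eq:main}
d_{M^p}(f,g)\le C\,(1+h_p(f)^{-1})\,\big\||V_\varphi f|-|V_\varphi g|\big\|_{W^{s,p}(\R^2)}\qquad\text{for all }f,g\in M^p(\R)
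\end{equation}
if and only if either $s=1$, or $p>1$ and $s>0$.
\end{theorem}

The case $s=1$ contains \eqref{eq:GR}. For $p>1$ more is true: the gradient alone suffices, the Poincar\'e constant may be used, and the dimension plays no role.

\begin{theorem}\label{thm:grad}
Let $1<p<\infty$. There is a constant $C$, depending only on $p$, such that for all $d\ge1$ and all $f,g\in M^p(\R^d)$,
$$
d_{M^p}(f,g)\le C\,(1+C_{poinc}(p,f))\,\big\|\nabla|V_\varphi f|-\nabla|V_\varphi g|\big\|_{L^p(\R^{2d})} .
$$
\end{theorem}

The fractional estimate also holds in every dimension. At $p=1$ it survives with a slightly larger power of $h_1(f)^{-1}$.

\begin{theorem}\label{thm:frac}
Let $d\ge1$ and $0<s<1$. Let either $1<p<\infty$ and $\varepsilon=0$, or $p=1$ and $\varepsilon>0$. There is a constant $C=C(d,p,s,\varepsilon)$ such that for all $f,g\in M^p(\R^d)$,
$$
d_{M^p}(f,g)\le C\,(1+h_p(f)^{-1})^{1+\varepsilon}\,\big\||V_\varphi f|-|V_\varphi g|\big\|_{W^{s,p}(\R^{2d})} .
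$$
\end{theorem}

\subsection{The Results in Perspective}
The linear dependence on $h_p(f)^{-1}$ in \eqref{eq:main} is optimal. Take $f(t)=e^{-\pi t^2/L^2}$ and $g(t)=e^{2\pi it/L}f(t)$ with $L$ large. Then $|V_\varphi f|$ is a multiple of $e^{-\pi(x^2+L^2y^2)/(1+L^2)}$, so $h_p(f)\approx1/L$ by the Gaussian isoperimetric inequality. The function $|V_\varphi g|$ is its translate by $1/L$ in the $y$-direction, so the data error is $O(\|f\|_{M^p}/L)$. On the other hand, $V_\varphi g/V_\varphi f$ has argument $2\pi xL/(1+L^2)$, so $d_{M^p}(f,g)\ge c\|f\|_{M^p}$.

One endpoint remains open. For $p=1$ and $d\ge2$ we do not know whether the $W^{1,1}$ estimate holds with the first power of $h_1(f)^{-1}$. In that case Theorem~\ref{thm:frac} has a much weaker norm than \cite{GR2}, but a larger exponent. We also do not treat the versions of \eqref{eq:GR} on subdomains.

\subsection{Architecture of the Proof}
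As in \cite{ADGY,GR1}, we use that the quotient $H$ of two Gabor transforms is meromorphic, and we compare it to a constant by Cheeger's inequality. We apply that inequality to a suitable approximation of $H$ (Section~\ref{sec:first}), and we never estimate the logarithmic derivative of $|V_\varphi f|$ by itself.

The key observation, in Section~\ref{sec:level}, is that $\log u$ is superharmonic where $u>0$. Every hole of a set $\{u>t\}$ therefore contains a zero of $V_\varphi f$ and carries a definite amount of flux. This allows us to connect the holes by segments whose total length is controlled by $\nabla u$. We deduce a maximal function estimate, similar in form to the pointwise Hardy inequalities of \cite{Ha}, which proves Theorem~\ref{thm:grad}.

For $p=1$ the maximal function is of no use. In Section~\ref{sec:one} we instead cut $\{u>t\}$ into simply connected pieces and approximate $H$ on them by step functions. The stopping time argument is modeled on Carleson's corona construction and on the approximation of bounded harmonic functions in \cite[Chapter VIII]{Ga}.

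Section~\ref{sec:frac} proves Theorem~\ref{thm:frac} by a rescaling argument in the spirit of Zalcman's lemma \cite{Za}. Section~\ref{sec:final} gives the counterexamples and completes the proof of Theorem~\ref{thm:main}. The Cheeger constants of the counterexamples are estimated in Appendix~\ref{app}.

\subsection{Notation}
Let $z=x+iy\in\C^d$ and $\gamma(z)=e^{-\pi|z|^2/2}$. There is a linear map $f\mapsto F$ into the entire functions with $|V_\varphi f(x,-y)|=|F(z)|\gamma(z)$; see \cite[Section 3.4]{Gr} and \cite[Theorem 2.4]{GR1}. Let $G$ correspond to $g$, write $\partial=(\partial_{z_1},\dots,\partial_{z_d})$, and put
$$
A=|F|\gamma,\qquad u=(|F|-|G|)\gamma,\qquad H=\frac GF,\qquad \cW=\frac{F\partial G-G\partial F}{\max(|F|,|G|)}\,\gamma .
$$
Thus $d\mu=A^p\,dz$ and $d_{M^p}(f,g)=\min_{|\lambda|=1}\|(G-\lambda F)\gamma\|_p$.

Replacing $F(z)$ by $F(z+a)e^{-\pi z\cdot\bar a-\pi|a|^2/2}$, and likewise $G$, translates $A$, $u$ and $H$. Cauchy's estimates at the origin therefore give
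\begin{equation}\label{eq:cauchy}
\big(|F(a)|+|\partial F(a)-\pi\bar aF(a)|\big)\gamma(a)\le C\|A\|_{L^p(B_1(a))}.
\end{equation}
In particular, $u$ is Lipschitz and vanishes at infinity, and $\nabla u,\cW\in L^p$.

We write $B_r(a)$ for balls, $B_r=B_r(0)$, $\cH$ for length, and $\cM$ for the centered maximal operator over cubes. If $v$ is locally Lipschitz and $S$ is a ball or cube with center $z$, then Poincar\'e's inequality on the sets $2^{-k}S$ gives
\begin{equation}\label{eq:tele}
\fint_S|v-v(z)|\le C\diam(S)\sup_{0<\theta\le1}\fint_{\theta S}|\nabla v| .
\end{equation}

\section{A First Stability Estimate}\label{sec:first}
We use the Cheeger constant in its functional form: for bounded real $\phi\in BV_{loc}$,
\begin{equation}\label{eq:cheeger}
h_p(f)\inf_c\int|\phi-c|\,d\mu\le\int A^p\,d|D\phi| ,
\end{equation}
and the infimum is attained at any median of $\phi$. For $\phi\in C_c^\infty$ this follows from Sard's theorem and the coarea formula. The general case follows by cutting off and mollifying, since $A^p$ is continuous and integrable. Indicator functions show that $h_p(f)$ is the best constant in \eqref{eq:cheeger}, and by the same approximation it is the best constant on $C_c^\infty$. If $m$ is a median of $\phi$, then \eqref{eq:cheeger} for $|\phi-m|^{p-1}(\phi-m)$ and H\"older's inequality give $C_{poinc}(p,f)\le p/h_p(f)$.

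\begin{lemma}\label{lem:first}
Let $\Theta:\C^d\to\C$ be bounded. Assume that it is locally Lipschitz, or that $p=1$ and $\Theta\in BV_{loc}$. Then there is a unimodular $\lambda$ with
$$
\|(G-\lambda F)\gamma\|_p^p\le C_p\Big(\|u\|_p^p+\|A(H-\Theta)\|_p^p+h_p(f)^{-1}\int|\Theta-\lambda|^{p-1}A^p\,d|D\Theta|\Big).
$$
\end{lemma}

\begin{proof}
The set of unimodular $\lambda$ with $\mu(\im(\bar\lambda\Theta)>0)\le\frac12\mu(\C^d)$ is closed by Fatou's lemma. Together with its reflection it covers the circle, so some $\lambda$ lies in both sets. After a change of sign we also have $\mu(\re(\bar\lambda\Theta)<0)\le\frac12\mu(\C^d)$. The functions
$$
\phi_1=(\im\bar\lambda\Theta)_+,\qquad\phi_2=(\im\bar\lambda\Theta)_-,\qquad\phi_3=(\re\bar\lambda\Theta)_-
$$
thus have median $0$, and they satisfy $\phi_j\le|\Theta-\lambda|$ and $|D\phi_j|\le|D\Theta|$. Apply \eqref{eq:cheeger} to $\phi_j^p$. The claim follows because $|\Theta-\lambda|\le\big||\Theta|-1\big|+2(\phi_1+\phi_2+\phi_3)$ and $A\big||\Theta|-1\big|\le|u|+A|H-\Theta|$.
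\end{proof}

\section{The Level Sets of the Data Error}\label{sec:level}
Until Section~\ref{sec:lines}, $F$ and $G$ are entire functions of one variable with $F\gamma,G\gamma\in L^p$, and all constants are absolute.

\subsection{Superharmonicity}
On $\{u>0\}$ we have $F\ne0$, $|H|<1$ and $u=A(1-|H|)$. On this set we put
$$
\omega=\frac{|H'|}{1-|H|^2}.
$$
Direct computation gives
\begin{equation}\label{eq:omega}
|\cW|\le2u\omega,\qquad|\nabla\log A|\le|\nabla\log u|+2\omega .
\end{equation}

\begin{lemma}\label{lem:super}
On $\{u>0\}$ we have $-\Delta\log u\ge2\pi+4\omega^2$ in the sense of distributions. If $U$ is a bounded open set with $\overline U\subset\{u>0\}$ and $\delta=\dist(\cdot,\C\setminus U)$, then
\begin{equation}\label{eq:test}
\int_U(2\pi+4\omega^2)\,\delta\le\int_U|\nabla\log u| .
\end{equation}
\end{lemma}

\begin{proof}
Write $\log u=\log A+\log(1-|H|^2)-\log(1+|H|)$. The first two terms have Laplacians $-2\pi$ and $-4\omega^2$, and $\log(1+|H|)$ is subharmonic. Testing the inequality with $\delta$ gives \eqref{eq:test}.
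\end{proof}

\subsection{Connecting the Holes}
Call $t>0$ \emph{regular} if $u$ is real analytic with nonzero gradient at every point of $\{u=t\}$. Since $u$ is real analytic off a discrete set, almost every $t$ is regular. For such $t$ the set $\{u=t\}$ is a finite union of closed analytic curves. For an open square $S$ put
$$
L(S,t)=\cH(S\cap\{u=t\})+\int_{S\cap\{u>t\}}|\nabla\log u| .
$$
By the coarea formula and Fubini's theorem,
\begin{equation}\label{eq:L}
\int_0^\infty L(S,t)\,dt\le2\int_S|\nabla u| .
\end{equation}

\begin{lemma}\label{lem:connect}
Let $S$ have side length at most $1/2$, let $t$ be regular, and let $U=S\cap\{u>t\}$. There is a finite union $\Sigma\subset\overline S$ of closed segments with $\cH(\Sigma)\le6L(S,t)$ such that $(\C\setminus U)\cup\Sigma$ is connected.
\end{lemma}

\begin{proof}
The set $\C\setminus U$ has one unbounded component $K_0$ and finitely many further components $K_1,\dots,K_N$, which we call holes. The holes are smoothly bounded compact subsets of $S$, with $u=t$ on the boundary and $u<t$ inside. Hence $2\sum_{j\ge1}\diam K_j\le\cH(S\cap\{u=t\})$.

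{\it Step 1 (Each hole $K_j$ contains a zero $z_j$ of $F$).} Otherwise $H$ is holomorphic near $K_j$, and the maximum principle gives $|H|<1$ on $K_j$. Then $\log u$ is superharmonic near $K_j$. So $u\ge t$ on $K_j$, a contradiction.

{\it Step 2 (A spanning tree).} Take a minimal spanning tree on $\{K_0,\dots,K_N\}$ for the weights $\dist(K_i,K_j)$. Realize each edge by a shortest segment, and let $\Sigma$ be the union of these segments. For $\tau>0$ join $K_i$ and $K_j$ if $\dist(K_i,K_j)\le\tau$, and call the components of this graph that do not contain $K_0$ \emph{clusters}. By minimality, the number of clusters equals the number of edges of the tree longer than $\tau$. Its integral over $\tau$ is therefore the length of the tree.

Call a cluster \emph{small} if all its members have diameter at most $\tau/8$. The clusters that are not small contribute at most $8\sum_{j\ge1}\diam K_j\le4\cH(S\cap\{u=t\})$ to the integral.

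{\it Step 3 (Small clusters).} Consider a small cluster with $k$ members, and let $O$ be the union of the corresponding discs $B_{\tau/4}(z_j)$. Then $O\subset S$, so $|O|\le1/4$. Also $\cH(\partial O)\le\pi k\tau/2$. With $\delta$ as in Lemma~\ref{lem:super}, on $\partial O$ we have
$$
\delta\ge\tau/8,\qquad\dist(\cdot,\{z_1,\dots,z_N\})=\tau/4 .
$$
In particular $\partial O\subset U$. The distribution $\Delta\log A$ is $2\pi$ times the counting measure of the zeros of $F$, minus $2\pi$. So Green's formula gives
$$
2\pi k-\frac\pi2\le\int_{\partial O}|\nabla\log A| .
$$
On $\partial O$ we have $2\omega\le2/\tau+\tau\omega^2/2\le2/\tau+4\omega^2\delta$. Put $\Xi=|\nabla\log u|+4\omega^2\delta$. By \eqref{eq:omega},
$$
\int_{\partial O}\Xi\ge2\pi k-\frac\pi2-\pi k\ge\frac\pi2 .
$$
The sets $\partial O$ of different small clusters are disjoint. By the coarea formula for $\dist(\cdot,\{z_1,\dots,z_N\})$ and by \eqref{eq:test}, the small clusters contribute at most
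$$
\frac2\pi\cdot4\int_U\Xi\le\frac{16}\pi\int_U|\nabla\log u| .\qedhere
$$
\end{proof}

\subsection{A Pointwise Bound}

\begin{proposition}\label{prop:point}
We have $|u|+|\cW|\le C\cM|\nabla u|$ almost everywhere.
\end{proposition}

\begin{proof}
If $u\equiv0$, then $\cW=0$. Otherwise $\{u=0\}$ is a null set, because $|F|^2-|G|^2$ is real analytic. By symmetry and homogeneity it suffices to consider a point $z_0$ with $u(z_0)=1$. Put $m=\cM|\nabla u|(z_0)$, and let $S$ be the square with center $z_0$ and side length $R=\min(1/2,\epsilon/m)$, where $\epsilon$ is a small absolute constant. Then $\int_S|\nabla u|\le\epsilon R$. By \eqref{eq:L} there is a regular $t\in(1/4,1/2)$ with $L(S,t)\le10\epsilon R$, and by \eqref{eq:tele} we have $|S\cap\{u<t\}|\le C\epsilon R^2$.

We claim that $u>t$ on $\frac12S$. If not, the connected set of Lemma~\ref{lem:connect} meets every contour $\partial(\theta S)$ with $1/2<\theta<1$. Each such contour then either meets $\Sigma\cup\{u=t\}$ or lies in $\{u<t\}$. By the bounds on length and area, each alternative occurs only for a set of $\theta$ of measure at most $C\epsilon$. This is impossible for small $\epsilon$.

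Thus $H$ maps $B_{R/4}(z_0)$ into the unit disc $\D$, and the Schwarz--Pick lemma gives $\omega(z_0)\le4/R$. Moreover, \eqref{eq:test} with $U=\frac12S$ gives $cR^3\le\int_S|\nabla u|\le R^2m$. By the definition of $R$ this implies $m\ge c$, and hence $1/R\le Cm$. Now \eqref{eq:omega} yields $|u(z_0)|+|\cW(z_0)|\le Cm$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grad}}\label{sec:lines}
Let $e\in\C^d$ be a unit vector. On a complex line $\{a+\zeta e\}$ with $a\perp e$ we have $\gamma(a+\zeta e)=\gamma(a)\gamma(\zeta)$. So Proposition~\ref{prop:point} and the maximal theorem in the plane apply on almost every such line. Integrating over $a$ gives
$$
\|u\|_p^p+\|\cW\cdot e\|_p^p\le C_p\|2\,\partial u\cdot e\|_p^p .
$$
For $v\in\C^d$, the average of $|v\cdot e|^p$ over the unit sphere equals $c_{p,d}|v|^p$ with $0<c_{p,d}\le1$. We average over $e$ and divide by $c_{p,d}$. Since $|2\partial u|=|\nabla u|$, we get
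\begin{equation}\label{eq:wronski}
\|u\|_p+\|\cW\|_p\le C_p\|\nabla u\|_p .
\end{equation}

Put $\Theta=H/\max(1,|H|)$. This function is locally Lipschitz off $\{F=0\}$, a set of real codimension two. If $G\not\equiv0$, its gradient is dominated by a multiple of $|\nabla\log|F||+|\nabla\log|G||\in L^1_{loc}$. Hence $\Theta\in W^{1,1}_{loc}$. Furthermore, $A|H-\Theta|\le|u|$ and $A|\nabla\Theta|\le\sqrt2|\cW|$. If $c=|c|\lambda$ with $|\lambda|=1$, then $|H-\lambda|\le2|H-c|+\big||H|-1\big|$. Therefore
$$
d_{M^p}(f,g)\le3\|u\|_p+2\inf_{c\in\C}\|\Theta-c\|_{L^p(\mu)}\le3\|u\|_p+4\sqrt2\,C_{poinc}(p,f)\|\cW\|_p ,
$$
and \eqref{eq:wronski} finishes the proof.\qed

\section{The Endpoint $p=1$}\label{sec:one}
In this section $d=p=1$.

\subsection{Step Functions on Simply Connected Domains}

\begin{lemma}\label{lem:step}
Let $t>0$, and let $\Omega\subset\{u>t\}$ be a simply connected domain bounded by finitely many analytic arcs. There is a piecewise constant $\theta\in BV_{loc}(\Omega)$ with values in $\D$ such that
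$$
A|\theta-H|\le Cu\ \text{ on }\Omega,\qquad\int_{\Omega\cap\{u<8t\}}A\,d|D\theta|\le Ct\,\cH(\partial\Omega).
$$
\end{lemma}

\begin{proof}
Let $\Phi:\D\to\Omega$ be conformal. Its boundary values traverse each boundary arc at most twice. Hence $\Phi'$ lies in the Hardy space $H^1$, with norm at most $C\cH(\partial\Omega)$ \cite[Chapter 3]{Du}. We regard $A$, $u$ and $H$ as functions on $\D$ by composing with $\Phi$.

Give the circle length one. For a dyadic arc $I$ let
$$
Q_I=\{r\xi:\ \xi\in I,\ 1-|I|\le r<1\},\qquad T_I=\{z\in Q_I:\ |z|<1-|I|/2\}.
$$
The sets $T_I$ tile $\D$ and have bounded hyperbolic diameter. Call $I$ \emph{low} if $u<8t$ somewhere on $\overline{T_I}$. Choose points $z_I\in\overline{T_I}$, with $u(z_I)<8t$ if $I$ is low. For $a,b\in\D$ put
$$
\sigma(a,b)=\log\frac{|1-\bar ba|^2}{(1-|a|^2)(1-|b|^2)}\ge0 .
$$
This is an unbounded increasing function of the hyperbolic distance between $a$ and $b$.

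{\it Step 1 (Stopping arcs).} Let $\Lambda$ be a large constant. The maximal low arcs are stopping arcs. If $J$ is a stopping arc, then so are its \emph{children}, which are the maximal low arcs $I\subsetneq J$ with $\sigma(H(z_I),H(z_J))>\Lambda$. We claim that the children of $J$ have total length at most $|J|/2$.

Put $b=H(z_J)$. The function $\sigma(H,b)$ is subharmonic, and
$$
\sigma(H,b)+\log\frac{A(1-|H|^2)}t=\log\frac{A|1-\bar bH|^2}{t(1-|b|^2)}
$$
is superharmonic. Since $t<u\le A(1-|H|^2)\le2u$, the latter function majorizes $\sigma(H,b)$ and is at most $\log16$ at $z_J$. The least harmonic majorant $v$ of $\sigma(H,b)$ therefore satisfies $v\ge0$, $v(z_J)\le\log16$, and $v(z_I)>\Lambda$ for every child $I$.

Write $v$ as the Poisson integral of a measure $\nu\ge0$. Then $\nu(3J)\le C|J|$. Off $3J$, the Poisson kernel at $z_I$ is at most $C$ times the kernel at $z_J$. So for large $\Lambda$ the Poisson integral of $\nu|_{3J}$ exceeds $\Lambda/2$ at $z_I$, and hence the maximal function of $\nu|_{3J}$ exceeds $c\Lambda$ on $I$. The weak type $(1,1)$ inequality bounds the total length of the children by $C|J|/\Lambda$. This proves the claim.

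{\it Step 2 (Definition of $\theta$).} If $I$ is low, put $\theta=H(z_J)$ on $T_I$, where $J$ is the smallest stopping arc containing $I$. Otherwise put $\theta=H(z_I)$ on $T_I$. By construction and the Schwarz--Pick lemma, the hyperbolic distance between $\theta$ and $H$ is bounded. Thus $|\theta-H|\le C(1-|H|)$, which is the first assertion.

{\it Step 3 (The jumps).} Suppose that $\theta$ jumps at a point with $u<8t$. The adjacent tiles then belong to low arcs with different smallest stopping arcs. So the point lies in $X=\D\cap\bigcup_J\partial Q_J$, where $J$ ranges over the stopping arcs. By Step 2, $A$ times the size of the jump is at most $Ct$.

By Step 1, the stopping arcs inside a dyadic arc $I$ have total length at most $2|I|$. The other boxes $Q_J$ meet $Q_I$ with their boundary only in $\partial Q_I$. Hence $\cH(X\cap Q_I)\le C|I|$, that is, arc length on $X$ is a Carleson measure. Carleson's embedding theorem \cite[Chapter II]{Ga} gives
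$$
\cH(\Phi(X))=\int_X|\Phi'|\,d\cH\le C\|\Phi'\|_{H^1}\le C\cH(\partial\Omega).\qedhere
$$
\end{proof}

\subsection{Gluing the Levels}

\begin{proposition}\label{prop:one}
Estimate \eqref{eq:main} holds for $p=s=1$.
\end{proposition}

\begin{proof}
We may assume $u\not\equiv0$. Tile the plane by squares $S$ of side length $1/2$ and put
$$
L(t)=\sum_S\Big(L(S,t)+\cH(\partial S\cap\{u\ge t\})\Big).
$$
By \eqref{eq:L} and the trace inequality on $S$ we have $\int_0^\infty L\le C\|u\|_{W^{1,1}}$. So there are regular values $t_k\in(2^{k-2},2^{k-1})$, $k\in\mathbb Z$, with
$$
\sum_k2^kL(t_k)\le C\|u\|_{W^{1,1}} .
$$

Remove from $\{u>t_k\}$ the grid lines and the segments given by Lemma~\ref{lem:connect} in each square. What remains is a finite union of simply connected domains, whose boundaries have total length at most $CL(t_k)$. Define $\theta_k$ on each of them by Lemma~\ref{lem:step}. Then $A|\theta_k-H|\le Cu$. This also bounds the jumps of $\theta_k$ across the removed segments, whose total length is at most $7L(t_k)$. Hence $\theta_k$ has bounded variation on $\{t_k<u<8t_k\}$, and
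$$
\int_{\{t_k<u<8t_k\}}A\,d|D\theta_k|\le C2^kL(t_k).
$$
Exchanging $F$ and $G$ gives corresponding approximations $\theta_k^*$ of $1/H$ on $\{u<0\}$. They obey the same bounds with the weight $|G|\gamma$, which is larger than $A$ there.

Let $\Theta_0=H$ where $|H|\le1$ and $\Theta_0=1/\overline H$ elsewhere. This function is locally Lipschitz, with $A|\Theta_0-H|\le2|u|$ and $A|\nabla\Theta_0|\le\sqrt2|\cW|$. Take a smooth partition of unity $(\chi_k)$ on $(0,\infty)$ with $\operatorname{supp}\chi_k\subset(2^{k-1},2^{k+1})$ and $|\chi_k'|\le C2^{-k}$. Note that $(2^{k-1},2^{k+1})\subset(t_k,8t_k)$. For $k_0\in\mathbb Z$ define
$$
\Theta=\Theta_0+\sum_{k\ge k_0}\chi_k(u)(\theta_k-H)+\sum_{k\ge k_0}\chi_k(-u)\overline{(\theta_k^*-1/H)} .
$$
The sums are finite, $\Theta$ is a bounded function in $BV_{loc}$, and $A|\Theta-H|\le C|u|$. On $\{u>0\}$,
$$
D\Theta=\Big(1-\sum_{k\ge k_0}\chi_k(u)\Big)\nabla\Theta_0+\sum_{k\ge k_0}\chi_k(u)D\theta_k+\sum_{k\ge k_0}(\theta_k-H)\chi_k'(u)\nabla u .
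$$
The same holds on $\{u<0\}$ with $\overline{\theta_k^*}$, and $\Theta=\Theta_0$ near $\{u=0\}$. Therefore
$$
\int A\,d|D\Theta|\le\sqrt2\int_{\{|u|<2^{k_0+1}\}}|\cW|+C\|u\|_{W^{1,1}} .
$$
The first term on the right tends to zero as $k_0\to-\infty$, since $\cW\in L^1$ and $\{u=0\}$ is a null set. Lemma~\ref{lem:first} concludes the proof.
\end{proof}

\section{Fractional Smoothness}\label{sec:frac}
In this section $0<s<1$ and $1\le p<\infty$. Constants may depend on $d$, $p$ and $s$.

\subsection{A Rigidity Lemma}
We begin with a reverse H\"older inequality. The way its exponent is lowered is taken from \cite{IN}.

\begin{lemma}\label{lem:rh}
Let $B$ be a ball, let $V$ be subharmonic and Lipschitz on $2B$, and let $q>0$. Then
$$
\fint_B|\nabla V|\le C_q\Big(\fint_{2B}|\nabla V|^q\Big)^{1/q}.
$$
\end{lemma}

\begin{proof}
We may assume $q<1$. Fix $1<\alpha<2d/(2d-1)$. Let $B'$ be a ball of radius $r$ with $4B'\subset2B$. The measure $\Delta V$ has mass at most $Cr^{-1}\int_{2B'}|\nabla V|$ on $\frac32B'$. Splitting $V$ into the potential of this part and a harmonic function gives
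$$
\Big(\fint_{B'}|\nabla V|^\alpha\Big)^{1/\alpha}\le C\fint_{2B'}|\nabla V| .
$$
Let $I<\infty$ be the supremum of $|B'|^{1/q}\fint_{B'}|\nabla V|$ over all such $B'$. The ball $2B'$ is covered by boundedly many such balls of radius $r/2$. Interpolating $L^1$ between $L^\alpha$ and $L^q$, we obtain $I\le CI^\vartheta(\int_{2B}|\nabla V|^q)^{(1-\vartheta)/q}$ for some $\vartheta\in(0,1)$. Hence $I\le C(\int_{2B}|\nabla V|^q)^{1/q}$, and covering $B$ finishes the proof.
\end{proof}

Put $\Psi(\zeta)=|\zeta+1|-|\zeta-1|=4\re\zeta/(|\zeta+1|+|\zeta-1|)$. This function enters through the identity
\begin{equation}\label{eq:Psi}
|G|-|F|=\tfrac12|G-F|\,\Psi(Q),\qquad Q=\frac{G+F}{G-F}.
\end{equation}

\begin{lemma}\label{lem:rigid}
There is $\epsilon_0>0$ with the following property. If $Q$ is holomorphic near $\overline{B_1}$ and $\eta:=\|\Psi(Q)\|_{W^{s,p}(B_1)}\le\epsilon_0$, then
$$
|\re Q(0)|+|\partial Q(0)|\le C\eta\,(1+|Q(0)|).
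$$
\end{lemma}

\begin{proof}
The function $V=\log(1+|Q|)$ is subharmonic, and $\rho:=|\partial Q|/(1+|Q|)$ equals $|\nabla V|$ almost everywhere. Put $q=sp/2$. Let $k=(1-|z|)\rho$ on $B_1$ and $k=0$ elsewhere.

{\it Step 1 (Good points).} Let $E=\{z\in B_1:\cM(k^q)(z)\le Kk(z)^q\}$. If $K$ is a large constant, the $L^2$ maximal theorem gives
$$
\int_{B_1\setminus E}k^{sp}\le K^{-2}\int\cM(k^q)^2\le\frac12\int k^{sp}.
$$

{\it Step 2 (Oscillation at a good point).} Let $z\in E$ with $k(z)\ge4$, and put $r=1/\rho(z)\le(1-|z|)/4$. The definition of $E$ and Lemma~\ref{lem:rh} give $\fint_{B_{r'}(z)}|\nabla V|\le C/r$ for all $r'\le r$. By \eqref{eq:tele} and subharmonicity, $V\le V(z)+C$ on $B_{r/2}(z)$. Put $b=1/(1+|Q(z)|)$ and $\tilde Q(w)=bQ(z+rw)$. Then
$$
|\tilde Q|\le C\text{ on }B_{1/2},\qquad|\partial\tilde Q(0)|=1,\qquad b+|\tilde Q(0)|=1 .
$$
Moreover $\Psi(Q(z+rw))=\Psi_b(\tilde Q(w))$, where $\Psi_b(\zeta)=4\re\zeta/(|\zeta+b|+|\zeta-b|)$.

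The pairs $(\tilde Q,b)$ with $b\in[0,1]$ and these three properties form a compact set for locally uniform convergence. On this set the integral
$$
\int_{B_{1/2}}|\Psi_b(\tilde Q(w))-\Psi_b(\tilde Q(0))|^p\,dw
$$
is continuous by dominated convergence, because $\Psi_b(\zeta)$ is bounded, and is continuous off $(\zeta,b)=(0,0)$. It is positive, because $\tilde Q$ is an open map and $\Psi_b$ is constant on no open set. It is therefore bounded below, and rescaling gives
$$
\int_{B_1}\frac{|\Psi(Q(w))-\Psi(Q(z))|^p}{|w-z|^{2d+sp}}\,dw\ge c\,r^{-sp}\ge c\,k(z)^{sp}.
$$
Integrating over these $z$ and using Step 1, we find $\int k^{sp}\le C(1+\eta^p)\le C$.

{\it Step 3 (The linear estimate).} Lemma~\ref{lem:rh} now gives $\int_{B_{1/4}}|\nabla V|\le C$. By Poincar\'e's inequality and subharmonicity, $\sup_{B_{1/8}}V\le\sup_{B_{1/16}}V+C$. Let $N=\sup_{B_{1/16}}(1+|Q|)$. Since $|\re Q|\le(1+|Q|)|\Psi(Q)|$, we get $\|\re Q\|_{L^1(B_{1/8})}\le CN\eta$. The function $\re Q$ is harmonic, so $|\re Q|+|\partial Q|\le CN\eta$ on $B_{1/16}$. In particular $N\le1+|Q(0)|+CN\eta$. For small $\epsilon_0$ this gives $N\le2(1+|Q(0)|)$.
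\end{proof}

\subsection{A Local Estimate}
We need the following case of the minimum modulus theorem \cite[Lecture 11]{Le}. There is an absolute constant $N_0$ such that, if $\phi$ is holomorphic on $\{|\zeta|\le17\}$ with $|\phi(0)|=1$ and $|\phi|\le\Lambda$, then $|\phi|\ge\Lambda^{-N_0}$ on some circle $|\zeta|=\varrho$ with $2<\varrho<3$.

\begin{lemma}\label{lem:local}
There are constants $C,N$ with the following property. Let $F,G$ be entire, let $|\lambda|=1$, and suppose that $G-\lambda F\not\equiv0$. Put $\Lambda=\sup_{B_{20}}|G-\lambda F|\big/\sup_{B_1}|G-\lambda F|$. Then
$$
\min_{|c|=1}\sup_{B_1}|G-cF|\le C\Lambda^N\big\||G|-|F|\big\|_{W^{s,p}(B_{20})} .
$$
\end{lemma}

\begin{proof}
Denote the last norm by $\delta$. We may assume that $\lambda=1$ and that $Z=G-F$ satisfies $\sup_{B_1}|Z|=|Z(z_0)|=1$, with $z_0\in\overline{B_1}$. Every complex line $\ell$ through $z_0$ contains a circle $\mathcal C$ about $z_0$, with radius in $(2,3)$, on which $|Z|\ge\Lambda^{-N_0}$. Since $|\partial Z|\le C\Lambda$ on $B_5$, we have $|Z|\ge\frac12\Lambda^{-N_0}$ on the balls of radius $c\Lambda^{-N_0-1}$ centered on $\mathcal C$.

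Rescale such a ball to $B_1$. By \eqref{eq:Psi}, the rescaled function $\Psi(Q)=2(|G|-|F|)/|Z|$ has $W^{s,p}$ norm at most $C\Lambda^{N_1}\delta$ for a constant $N_1$. Put $\eta=C\Lambda^{N_1+N_0+1}\delta$ with $C$ large. We may assume that $\eta\Lambda$ is below a small constant, since otherwise $c=1$ works. Lemma~\ref{lem:rigid} then gives
$$
|\re Q|+|\partial Q|\le\eta(1+|Q|)\qquad\text{on }\mathcal C .
$$
Integrating along $\mathcal C$, we find a real $y$ with $|Q-iy|\le C\eta(1+|y|)$ on $\mathcal C$. Now
$$
Z\cdot(Q-iy)=(1-iy)(G-c_\ell F),\qquad c_\ell=-\frac{1+iy}{1-iy},\qquad|c_\ell|=1 .
$$
By the maximum principle, $|G-c_\ell F|\le C\eta\Lambda$ on the disc bounded by $\mathcal C$, which contains $\ell\cap\overline{B_1}$.

It remains to compare different lines. The function $(c_\ell-1)F=Z-(G-c_\ell F)$ has modulus at least $1/2$ at $z_0$ and at most $2\Lambda$ on the disc. So $|F|\le4\Lambda|F(z_0)|$ on the disc. For a fixed line $\ell_0$ through $z_0$ we have $|c_\ell-c_{\ell_0}||F(z_0)|\le C\eta\Lambda$. Hence $|G-c_{\ell_0}F|\le C\eta\Lambda^2$ on $\ell\cap B_1$ for every $\ell$.
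\end{proof}

\subsection{Proof of Theorem~\ref{thm:frac}}
Let $a$ range over the lattice $(2d)^{-1/2}\mathbb Z^{2d}$. Take a smooth partition of unity $(\chi_a)$ with $\operatorname{supp}\chi_a\subset B_1(a)$ and $|\nabla\chi_a|\le C$. Let $c_a$ attain the minimum in
$$
e_a=\min_{|c|=1}\sup_{B_1(a)}|G-cF|\gamma ,
$$
and put $\Theta=\sum_ac_a\chi_a$. Since $\nabla\Theta=\sum_a(c_a-H)\nabla\chi_a$, we have
$$
A|H-\Theta|+A|\nabla\Theta|\le C\sum_ae_a\mathbf 1_{B_1(a)} .
$$
Let $\lambda$ be given by Lemma~\ref{lem:first}. Put $E=|G-\lambda F|\gamma$, $m_a(R)=\sup_{B_R(a)}E$ and $\kappa=1+h_p(f)^{-1}$. We may assume $E\not\equiv0$. Note that $e_a\le m_a(1)$, $|u|\le E$ and $A|\Theta-\lambda|\le E+A|H-\Theta|$. Lemma~\ref{lem:first} therefore gives
\begin{equation}\label{eq:sum}
\|E\|_p^p\le C\|E\|_p^{p-1}\|u\|_p+C\kappa\sum_am_a(1)^{p-1}e_a .
\end{equation}

We translate $a$ to the origin, where $\gamma$ and $1/\gamma$ are smooth on any fixed ball. With $\delta_a=\|u\|_{W^{s,p}(B_{20}(a))}$, Lemma~\ref{lem:local} and Hadamard's three circles theorem give, for $R\ge20$,
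$$
e_a\le C\Big(\frac{m_a(20)}{m_a(1)}\Big)^N\delta_a\le C_R\Big(\frac{m_a(R)}{m_a(1)}\Big)^{N\log20/\log R}\delta_a .
$$
Given $\beta>0$, we can thus fix $R$ so large that
\begin{equation}\label{eq:beta}
m_a(1)^\beta e_a\le C_\beta\,m_a(R)^\beta\delta_a .
\end{equation}
By \eqref{eq:cauchy} and bounded overlap, $\sum_am_a(R)^p\le C_R\|E\|_p^p$ and $\sum_a\delta_a^p\le C\|u\|_{W^{s,p}}^p$.

If $p>1$, take $\beta=p-1$. By H\"older's inequality the sum in \eqref{eq:sum} is at most $C\|E\|_p^{p-1}\|u\|_{W^{s,p}}$. So $\|E\|_p\le C\kappa\|u\|_{W^{s,p}}$.

If $p=1$, take $\beta=\varepsilon$. Then \eqref{eq:beta} gives $e_a^{1+\varepsilon}\le Cm_a(R)^\varepsilon\delta_a$, and H\"older's inequality turns \eqref{eq:sum} into $\|E\|_1^{1+\varepsilon}\le C\kappa^{1+\varepsilon}\|E\|_1^\varepsilon\|u\|_{W^{s,1}}$. Dividing by $\|E\|_1^\varepsilon$ finishes the proof.\qed

\section{Counterexamples and Proof of the Main Theorem}\label{sec:final}
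Let $d=1$. Both counterexamples have the form
\begin{equation}\label{eq:ex}
F=e^{-bz}(T^n+1),\qquad G=e^{-bz}(T^n-1),\qquad T=Pe^z,
\end{equation}
with a polynomial $P$. The corresponding signals are finite linear combinations of shifted Hermite functions. Appendix~\ref{app} proves the following bound.

\begin{proposition}\label{prop:ex}
Suppose that $|T(0)|\ge1$, and that the zeros of $\psi=T'/T$ are simple and do not lie on $\{|T|=1\}$. Let either $b=0$, or $P=1$ and $b=n/2$. Put $w_0=(|e^{-bz}|\gamma)^p$. Then for all sufficiently large $n$, depending on $P$ and $p$,
$$
1+h_p(f)^{-1}\le C\int_\C w_0 ,
$$
where $C$ depends only on $p$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Estimate \eqref{eq:main} holds for $s=1$, $p>1$ by Theorem~\ref{thm:grad}, for $s=p=1$ by Proposition~\ref{prop:one}, and for $0<s<1$, $p>1$ by Theorem~\ref{thm:frac}. We show that it fails in the remaining cases.

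{\it Case 1 ($p=1$, $s<1$).} Take $P=1$ and $b=n/2$, so that $F=2\cosh(nz/2)$ and $G=2\sinh(nz/2)$. This is the pair of shifted Gaussians of \cite{AG21}. We have
$$
u=\frac{4\gamma\cos(ny)}{|F|+|G|},\qquad|F|+|G|\ge2e^{n|x|/2},\qquad\big|\nabla(|F|+|G|)\big|\le\frac n2(|F|+|G|).
$$
Hence $\|u\|_1\le C/n$ and $\|\nabla u\|_1\le C$. By interpolation, $\|u\|_{W^{s,1}}\le Cn^{s-1}\to0$.

On the other hand, $G-\lambda F=(1-\lambda)e^{nz/2}-(1+\lambda)e^{-nz/2}$, and one of the two coefficients has modulus at least $1$. Integrating over the unit disc about $n/2\pi$ or about $-n/2\pi$ gives $d_{M^1}(f,g)\ge c\int w_0$. By Proposition~\ref{prop:ex}, $d_{M^1}(f,g)\ge c(1+h_1(f)^{-1})$. So \eqref{eq:main} fails.

{\it Case 2 ($s=0$).} Take $b=0$. For small $\eta>0$ let
$$
K=\{z:\ |z|\le1/\eta,\ \dist(z,[0,\infty))\ge\eta\}.
$$
By Runge's theorem there is a polynomial $P$ with $|T|<1$ on $K$ and $|T(0)|>1$. The map $P\mapsto P+P'$ is a linear bijection on the polynomials of degree at most $\deg P$, so a small perturbation makes the zeros of $\psi=(P+P')/P$ simple. After multiplying $P$ by a constant close to $1$, none of them lies on $\{|T|=1\}$. Proposition~\ref{prop:ex} gives $1+h_p(f)^{-1}\le C$ for large $n$, with $C$ independent of $\eta$.

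Since $|u|\le2\min(1,|T|^n)\gamma$, we have $\limsup_n\|u\|_p\le2\|\gamma\|_{L^p(\C\setminus K)}$. This tends to zero with $\eta$. Finally, $G-\lambda F=(1-\lambda)T^n-(1+\lambda)$. If $|1+\lambda|\ge1$, this has modulus at least $1/2$ on $B_1(-2)\subset K$ for large $n$. Otherwise $|1-\lambda|\ge1$, and $\|(G-\lambda F)\gamma\|_p\ge\|T^n\gamma\|_p-2\|\gamma\|_p\to\infty$. Thus $d_{M^p}(f,g)\ge c$ for large $n$, with $c$ independent of $\eta$, and \eqref{eq:main} fails.
\end{proof}

\appendix
\section{Cheeger Constants of the Examples}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
The constants $c,C,C_1,K$ depend only on $p$. Those in $O(\cdot)$ may depend on $P$, and $n$ is always large. Put
$$
w=A^p=|1+T^n|^pw_0,\qquad w_1=|T|^{np}w_0,\qquad\tilde w=w_0+w_1 .
$$
We have $\int w_0\ge c$. By the discussion of \eqref{eq:cheeger}, it suffices to show for real $\phi\in C_c^\infty$ that
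\begin{equation}\label{eq:goal}
\inf_{m\in\R}\int|\phi-m|\,w\le C\int w_0\cdot\int|\nabla\phi|\,w .
\end{equation}

{\it Step 1 (The zeros).} At infinity $\psi=1+P'/P$ tends to $1$. So on a fixed neighborhood of $\{|T|=1\}$ the functions $\psi$, $1/\psi$ and $\psi'$ are bounded. Consequently
$$
T^n\Big(z+\frac\xi{n\psi(z)}\Big)\Big/T^n(z)\longrightarrow e^\xi
$$
locally uniformly in $\xi$, and uniformly in $z$ with $|T(z)|$ close to $1$. Let $z_i$ be the zeros of $F$, and put $r_i=1/(n|\psi(z_i)|)$. Comparison with $1-e^\xi$ shows the following. The discs $B_{2r_i}(z_i)$ are disjoint. On them, $|T^n|\approx1$, $|1+T^n|\approx|z-z_i|/r_i$, and the logarithmic derivative of $1+T^n$ differs from $1/(z-z_i)$ by at most $C/r_i$. Off $\bigcup_iB_{r_i}(z_i)$ we have $w\approx\tilde w$. Fix cutoffs $0\le\chi_i\le1$, equal to $1$ on $B_{r_i}(z_i)$ and supported in $B_{2r_i}(z_i)$, with $|\nabla\chi_i|\le C/r_i$.

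{\it Step 2 (The far region).} Let $\nu_i=(z-z_i)/|z-z_i|$. For $|z|\ge n$, Step 1 gives
$$
\Big|\nabla\log w+p\pi z-p\sum_i\frac{\chi_i\nu_i}{|z-z_i|}\Big|\le Cn .
$$
Put $Y=-z/|z|+\beta\sum_i\chi_i\nu_i$ with $\beta=p/(p+1)$. In the lower bound for $\dvg Y+Y\cdot\nabla\log w$, the terms singular at $z_i$ add up to $(\beta+p\beta-p)/|z-z_i|=0$. Thus $\dvg(wY)\ge((1-\beta)p\pi|z|-Cn)w$. Choose $K\ge2$ such that $\dvg(wY)\ge w$ for $|z|\ge Kn-1$, and put $R=Kn$. Multiply by $|\phi-m|$ and by a cutoff which vanishes on $B_{R-1}$ and equals $1$ off $B_R$. Integration by parts gives, for every $m$,
\begin{equation}\label{eq:far}
\int_{\C\setminus B_R}|\phi-m|\,w\le C\int|\nabla\phi|\,w+C\int_{B_R}|\phi-m|\,w .
\end{equation}

{\it Step 3 (The weights $w_0$ and $w_1$).} We claim that for every Lipschitz $\phi$ and $k=0,1$ there is a number $m_k$ with
\begin{equation}\label{eq:HP}
\|(\phi-m_k)w_k\|_{W^{1,1}(B_R)}\le C\int_{B_R}|\nabla\phi|\,w_k .
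\end{equation}
We treat $w_1$ in the case $b=0$. The other weights are translates of multiples of $\gamma^p$, and the same argument applies to them without the points $\zeta_j$ below.

Write $w_1=e^{pV}$, so that $\nabla V=n\bar\psi-\pi z$. Let $z^*=n/\pi+\deg P$. Let $\zeta_j$ be the zeros of $\psi$, and put $\ell_j=(n|\psi'(\zeta_j)|)^{-1/2}$. We have the following estimates.
\begin{itemize}
\item For $|z|\ge n/10$: $\nabla V=\pi(z^*-z)+O((1+|z-z^*|)/n)$ and $\|\nabla^2V\|\le4$.
\item Near $\zeta_j$: $|\nabla V|\ge|z-\zeta_j|/(2\ell_j^2)-O(1)$ and $\|\nabla^2V\|\le2/\ell_j^2$.
\item Near a zero $z'$ of $P$: $|\nabla V|\ge n/(2|z-z'|)$ and $\|\nabla^2V\|=O(n/|z-z'|^2)$.
\item Elsewhere: $1/|\nabla V|=O(1/n)$ and $\|\nabla^2V\|=O(n)$.
\end{itemize}
Hence $|\nabla V|^2\ge1+2\|\nabla^2V\|$ off the discs $B_{C_1}(z^*)$ and $B_{C_1\ell_j}(\zeta_j)$, for a suitable $C_1$. Let $\chi$ be a cutoff which vanishes on these discs and equals $1$ off their doubles, denoted by $B^*$ and $B^j$. The field $X=\chi\nabla V/|\nabla V|$ points inward on $\partial B_R$, and $\dvg(w_1X)\ge(\frac12\chi|\nabla V|-|\nabla\chi|)w_1$. Let $m_1$ be the mean of $\phi$ over $B^*$, and put $v=|\phi-m_1|$. Integration by parts gives
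$$
\int_{B_R}v(1+|\nabla V|)w_1\le C\int_{B_R}|\nabla\phi|\,w_1+C\int_{B^*}vw_1+C\sum_j\frac1{\ell_j}\int_{B^j}vw_1 .
$$
On $B^*$ the weight is comparable to a constant, so Poincar\'e's inequality bounds the second term by the first.

For the last term, note that $V(\zeta_j+\ell_j\xi)-V(\zeta_j)\to\frac12\re(\alpha_j\xi^2)$ in $C^1_{loc}$, where $|\alpha_j|=1$. Given $\Lambda>1$, the disc $B_{C_\Lambda\ell_j}(\zeta_j)$ therefore contains $B^j$ and a disc $B'$ of radius $\ell_j$ on which $w_1\ge\Lambda w_1(\zeta_j)$ and $|\nabla V|\ge1/\ell_j$. Poincar\'e's inequality on the large disc yields
$$
\frac1{\ell_j}\int_{B^j}vw_1\le\frac C\Lambda\int_{B'}v|\nabla V|w_1+C_\Lambda'\int_{B_{C_\Lambda\ell_j}(\zeta_j)}|\nabla\phi|\,w_1 .
$$
The large discs are disjoint. So for a large constant $\Lambda$ the first terms on the right can be absorbed. Since $|\nabla w_1|=p|\nabla V|w_1$, this proves \eqref{eq:HP}.

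{\it Step 4 (The weight $\tilde w$).} Put $\mathcal E=\int_{B_R}|\nabla\phi|\,\tilde w$. By \eqref{eq:HP} there is a circle $|z|=\varrho\in(1/2,1)$ on which $|\phi-m_k|w_k\le C\mathcal E$ for $k=0,1$. This circle contains a point with $|T|\ge1$ and $|e^{-bz}|=1$. For $b=0$ this follows from the maximum principle, and otherwise we take $i\varrho$. At that point $w_1\ge w_0\ge c$. Hence $|m_0-m_1|\le C\mathcal E$, and
\begin{equation}\label{eq:tilde}
\int_{B_R}|\phi-m_1|\,\tilde w\le C\int w_0\cdot\int_{B_R}|\nabla\phi|\,\tilde w .
\end{equation}

{\it Step 5 (The weight $w$).} Consider the zeros with $|z_i|\le R+1$. For these $(b+|z_i|)r_i\le C$, so $\tilde w$ is comparable to a constant on $B_{2r_i}(z_i)$. Let $\phi_i$ be the mean of $\phi$ over the annulus $r_i<|z-z_i|<2r_i$. Poincar\'e's inequality on the annulus and integration along radii give
$$
\int_{B_{2r_i}(z_i)}|\phi-\phi_i|\,w\le Cr_i\int_{B_{2r_i}(z_i)}|\nabla\phi|\,w .
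$$
The function $\tilde\phi=\phi+\sum_i\chi_i(\phi_i-\phi)$ is constant on each $B_{r_i}(z_i)$. It therefore satisfies
$$
\int_{B_R}|\nabla\tilde\phi|\,\tilde w+\int|\phi-\tilde\phi|\,w\le C\int|\nabla\phi|\,w .
$$
Apply \eqref{eq:tilde} to $\tilde\phi$ and use $w\le C\tilde w$. This gives \eqref{eq:goal} with the left integral restricted to $B_R$, and \eqref{eq:far} completes the proof.
\end{proof}

\end{document}
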